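# A short proof of the 7/9 maximin share theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Zhou proved that, for additive valuations, an allocation giving every agent 7/9 of her maximin share can be computed in strongly polynomial time. We give a short, self-contained proof with the same running time bound. The algorithm has two phases, and its analysis uses three explicit weight functions.

## 1. Introduction

There are $n$ agents and a set $M$ of $m$ indivisible goods. Agent $i$ has a nonnegative additive valuation $v_i$. The *maximin share* [4] of a valuation $v$ is

$$\mu(v)=\max_{(P_1,\dots,P_n)}\ \min_j v(P_j),$$

where the maximum is over all partitions of $M$ into $n$ parts. We reprove the following theorem.

**Theorem 1** (Huang and Zhou [11, Theorem 8.1]). *A partition $(A_1,\dots,A_n)$ of $M$ with $v_i(A_i)\ge\frac79\mu(v_i)$ for all $i$ always exists. It can be computed in strongly polynomial time, with $O(n^7m^5)$ operations.*

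**Previous results.** Kurokawa, Procaccia and Wang [13] showed that the factor 1 cannot always be achieved, and that 2/3 can. The guarantee was then raised to:

- $3/4$, by Ghodsi et al. [9], with a strongly polynomial algorithm by Garg and Taki [8] and a simpler analysis by Akrami, Garg, Sharma and Taki [2];
- $3/4+3/3836$, by Akrami and Garg [1];
- $10/13$, by Heidari, Kaviani, Seddighin and Shahrezaei [10];
- $7/9$, by Huang and Zhou [11].

Ezra and Garbuz [6] showed that no factor above $20/21$ is possible in general. Feige and Grinberg [7] and Lin et al. [14] recently proved that the optimal factor tends to 1 as $n\to\infty$. To our knowledge, $7/9$ is still the best guarantee valid for every $n$, and [11] contains its only previous proof.

That proof maintains a witness partition for each agent and repairs it after every allocation. It uses three classes of goods, solid and fluid states, three stages, and several systems of invariants with their own exchange procedures (Sections 4–7 and Appendices A–C of [11]).

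**What is new.** Our contribution is the proof. The ratio and the running time bound are those of [11].

1. We use a simpler allocation procedure. It has no adaptive choice of triples, and it never returns to reductions once bag filling has begun.
2. We replace the whole witness analysis by a weight argument (Sections 3 and 4). One weight function is chosen after a failed run, and no invariants on deficits are needed.
3. Because the bags have a fixed form, the running time follows from a one-paragraph count.

**Borrowed ideas.** The reduction to ordered instances is from [3, 5]. The blocks below and Lemma 3 are the standard valid reductions [8, 9]. Pairing the best good with the worst acceptable partner appears in [10, 11]. Our starting triples appear in [10], as does the idea of analysing reductions with modified ("calibrated") valuations. Weight functions are classical in bin packing [12]. The threshold update, and the grouping of runs used to count updates, are from [11]. Everything we use is proved below.

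## 2. The algorithm

### Preparation

If $m<n$, all maximin shares are 0 and any allocation will do. Otherwise we add worthless goods until $m\ge4n$, which multiplies $m$ by at most 4.

We may assume that the goods are numbered $1,\dots,m$ and that every valuation is *ordered*, meaning $v_i(1)\ge\dots\ge v_i(m)$. To see this, sort each agent's values separately, which preserves her maximin share. Given an allocation of the sorted instance, let the owner of good $j$, for $j=1,\dots,m$ in turn, pick her favourite remaining original good. Only $j-1$ goods are gone at that point, so she gets at least her $j$-th largest value.

### The procedure

The procedure makes a sequence of *offers*. An offer is a set of goods. It is either *refused*, or *taken* by one unserved agent, who leaves with it. Let $k$ be the number of unserved agents.

> **Phase 1.** Let $g_1,\dots,g_q$ be the remaining goods, in order. First offer the four *blocks*
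> $$\{g_1\},\quad \{g_k,g_{k+1}\},\quad \{g_{2k-1},g_{2k},g_{2k+1}\},\quad \{g_{3k-2},g_{3k-1},g_{3k},g_{3k+1}\}.$$
> Then offer the *pairs* $\{g_1,g_j\}$ for $j=q,q-1,\dots,k+1$. As soon as an offer is taken, restart Phase 1 with the remaining goods and agents. If all these offers are refused, go to Phase 2.
>
> **Phase 2.** Keep $k$ and the numbering of the goods fixed. For $t=1,\dots,k$, *bag* $t$ starts as the triple
> $$\{g_{k+1-t},\ g_{2k+1-t},\ g_{2k+t}\}.$$
> Process the bags in the order $1,\dots,k$. Offer the current bag. Each time it is refused, add the first unused good among $g_{3k+1},\dots,g_q$ and offer it again. If it is refused and no such good is left, the run *fails*.

The run *succeeds* as soon as all agents are served. An offer in Phase 1 has at most four goods, so $q\ge4k$ always holds and all the indices exist.

The main lemma holds however the decisions to take or refuse are made.

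**Lemma 2.** *Let $v$ be an ordered valuation. In every failed run, some refused offer $S$ has $v(S)\ge\frac79\mu(v)$.*

### Proof of Theorem 1 from Lemma 2

Give agent $i$ a threshold $\tau_i$, initially $v_i(M)$, and say that she *accepts* $S$ if $v_i(S)\ge\tau_i$. Run the procedure. Each offer is taken by the first unserved agent who accepts it, and is refused if there is no such agent.

If the run fails, every unserved agent $i$ resets $\tau_i$ to the largest value $v_i(S)$ of an offer $S$ refused in that run. We then start again with all agents and goods. Each reset strictly lowers $\tau_i$, and by Lemma 2 it keeps $\tau_i\ge\frac79\mu(v_i)$. A successful run therefore gives the required allocation, once the leftover goods are handed out arbitrarily.

It remains to count the runs. In Phase 1 at most $4(n-k)$ goods are gone, so $g_1,\dots,g_{3k+1}$ lie among the first $4n$ goods. Hence all possible Phase 1 offers belong to one family $\mathcal S$ of size $O(n^4+nm)=O(n^2m^2)$. Start a new *period* whenever some agent begins to accept a new member of $\mathcal S$. Thresholds only fall, so there are $O(n^3m^2)$ periods.

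All runs in a period have the same Phase 1. Their offers therefore come from one family of $O(nm^2)$ sets: the Phase 1 offers, and the unions of a starting triple with an interval of $g_{3k+1},\dots,g_q$. After each failed run, some agent accepts one of these sets for the first time. So a period has $O(n^2m^2)$ runs, and there are $O(n^5m^4)$ runs in total.

A run makes $O(nm)$ offers and takes $O(n^2m)$ operations, using running sums in Phase 2. This gives $O(n^7m^5)$ operations, including the preparation. Values are only added and compared, and every computed value is a sum of at most $m$ input values. The algorithm is therefore strongly polynomial. ∎

Lemma 2 also gives our procedure the individual guarantee that [11, Theorem 3.1] proves for theirs. An agent with $\tau_i\le\frac79\mu(v_i)$ is served whatever the other thresholds are.

## 3. Two tools

**Lemma 3.** *Let $g_1,g_2,\dots$ have nonincreasing nonnegative weights, and suppose that they can be partitioned into $k\ge2$ parts of weight at least $W$ each. Delete either a block, or two goods of total weight at most $W$. Then the rest can be partitioned into $k-1$ parts of weight at least $W$ each.*

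*Proof.* If the deleted goods lie in one part, merge the rest of that part into another. If two goods of total weight at most $W$ lie in different parts, merge those parts; weight at least $2W-W$ remains.

A block consists of the last $r+1$ of the first $rk+1$ goods, for some $r$. Some part $P$ contains at least $r+1$ of these $rk+1$ goods. Swap each block good outside $P$ with a different good of $P$ that precedes the block. No other part loses weight, and the block now lies in one part. ∎

A *weight function* is a nondecreasing function $w:[0,\infty)\to[0,\infty)$ with $w(0)=0$. A good of value $u$ has weight $w(u)$, and the weight of a set is the sum of the weights of its goods. We write $u^+=\max(u,0)$.

**Lemma 4.** *Under each of the following weight functions, every set of value at least 9 has weight at least $W$. In (ii) and (iii) we assume that every good has value at most $9-d$.*

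*(i) For $2\le p<3$, with $(c_0,c_1,c_2,c_3)=(0,\ p,\ p+3,\ 2p+3)$:*

$$F_p(u)=\min_{0\le j\le3}\Big\{j+\frac{(u-c_j)^+}{6-2p}\Big\},\qquad W=4.$$

*(ii) For $0<9-2p\le d\le p$:*

$$G_{d,p}(u)=\min\{u,\ d+(u-p)^+,\ W-d\},\qquad W=9-2(p-d).$$

*(iii) For $0<d\le s\le3$:*

$$H_{d,s}(u)=\min\{su/d,\ \max(u,s),\ 9-s\},\qquad W=9.$$

*Proof.* (i) Choose a minimizing $j$ for each good in the set, and let $J$ be the sum of these indices. If $J\ge4$ we are done. Otherwise, since $c_i+c_j\le c_{i+j}$ for $i+j\le3$, the weight is at least $J+(9-c_J)/(6-2p)$. This is at least 4, because all consecutive differences in $c_0,c_1,c_2,c_3,9$ are at least $6-2p$.

(ii) We have $2d\le W\le3d$, so $G_{d,p}(u)\ge\min(u,d)$. If some good has weight $W-d$, the others have total value at least $d$, and hence total weight at least $d$. If three goods have value at least $d$, the weight is at least $3d\ge W$. In the remaining case at most two goods weigh less than their value, each by at most $p-d$.

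(iii) If no value exceeds $9-s$, every good weighs at least its value. Otherwise some good has weight $9-s$, and the others have total value at least $d$. Their total weight is at least $s$, because $H_{d,s}(u)\ge\frac sd\min(u,d)$. ∎

## 4. Proof of Lemma 2

The lemma is trivial if $\mu(v)=0$. So if it is false, then after scaling there is a failed run such that

$$\mu(v)\ge9,\qquad\text{and every refused offer has value less than }7.$$

Choose such a counterexample with $n$ as small as possible. Call a set *heavy* if its value exceeds 9. A *taken pair* always means a taken offer $\{g_1,g_j\}$ from Phase 1, not a block.

Suppose that the first offer taken in Phase 1 is a block, or a pair that is not heavy. Then by Lemma 3, with values as weights, the rest of the run is a counterexample with $n-1$ agents. Therefore **the first offer taken in Phase 1, if there is one, is a heavy pair.** In particular, the very first offer $\{g_1\}$ was refused, so every good has value less than 7.

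### 4.1 What the refusals imply

From now on, $k$ is the number of agents at the start of Phase 2, and $B_1,\dots,B_k$ are the bags at the end of the run. The bags after the failing one are just their starting triples. Thus the bags partition the goods left by Phase 1.

Call the goods added to a triple its *extras*. For convenience, append two further extras of value 0 to the failing bag, so that it has at least five goods. This changes no value or weight.

Let $x_t\ge y_t\ge z_t$ be the values in the starting triple of $B_t$. By construction,

$$x_k\ge\dots\ge x_1\ \ge\ y_k\ge\dots\ge y_1\ \ge\ z_1\ge\dots\ge z_k. \tag{1}$$

The extras continue this nonincreasing sequence in the order in which they were added. At the end of Phase 1, the pair $\{g_1,g_{k+1}\}$ and all four blocks were refused. Hence

$$x_t+y_t<7,\qquad z_t<7/3,\qquad\text{every extra has value less than }7/4. \tag{2}$$

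By (2), and because extras are added only after a refusal,

$$\text{a bag without its last good has value less than }7. \tag{3}$$

Finally, a taken pair with values $a\ge b$ satisfies

$$b<7/2,\qquad b\le x_1,\qquad a+c<7\ \text{ for every value } c<b \text{ that occurs in a bag}. \tag{4}$$

The first inequality holds because the two-good block had just been refused. The third holds because $\{g_1\}$ and all pairs with a later partner had just been refused. For the second, note that an offer taken in Phase 1 when $\kappa\ge2$ agents remain contains at most one of the first $\kappa$ goods. So the value of the $\kappa$-th remaining good never falls as $\kappa$ decreases. It is at least $b$ when the pair is taken, and it ends as $x_1$.

### 4.2 The plan

We will find a weight function and a number $W$ such that:

- **(W1)** every set of value at least 9 has weight at least $W$;
- **(W2)** every taken pair has weight at most $W$;
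- **(W3)** every bag has weight at most $W$, and the failing bag has weight less than $W$.

These conditions are contradictory. By (W1), a maximin partition has $n$ parts of weight at least $W$. By (W2), Lemma 3 applies at each step of Phase 1, so the goods left by Phase 1 weigh at least $kW$. By (W3), they weigh less than $kW$.

A bag with extras has value less than $7+7/4<9$. So if no taken pair and no starting triple is heavy, then $w(u)=u$ and $W=9$ satisfy all three conditions. Two cases remain. In both, (W1) comes from Lemma 4.

### 4.3 Some taken pair is heavy, but no starting triple is

Among the heavy taken pairs, choose one with values $a\ge s$ such that $s$ is as large as possible. Then $2<s<7/2$, and $x_t\ge s$ for all $t$ by (4).

Let $\Delta$ be the largest value below $s$ that occurs in a bag, and put $d=\Delta+2$. By (4), $a+\Delta<7$, while $a+s>9$. Hence

$$2\le d<s<7/2.$$

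The first taken pair is heavy and contains the best good. Its smaller value exceeds $9-7=2>\Delta$. Applying (4) to this pair shows that every good has value less than $7-\Delta=9-d$, as Lemma 4 requires.

Call a bag *light* if its last good has value less than $s$. The failing bag is light. By (3), a light bag has value less than $7+\Delta=d+5$. In any other bag all values are at least $s>2$. By (2), such a bag has no extras, and it can exist only if $s<7/3$.

**If $s>3$, use $G_{d,7/2}$, with $W=2d+2$.** By (4), a taken pair weighs at most $(W-d)+d$. Every bag is light. Its first good has value $x_t>3$, and so has weight at most $d+x_t-3$. The bag therefore weighs less than $(d+5)+(d-3)=W$.

**If $s\le3$, use $H_{d,s}$, with $W=9$.** A good of value at least $s$ weighs at most its value. Consider a bag that is not light, or a taken pair whose smaller value exceeds $s$. It consists of such goods and is not heavy, so it weighs at most 9. Any other taken pair weighs at most $(9-s)+s$.

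Finally, since $x_t\ge s>d\ge2$, a light bag $B_t$ weighs at most

$$x_t+\frac sd\big(v(B_t)-x_t\big)\ <\ s+\frac sd(d+5-s)\ =\ 2s+\frac{s(5-s)}d\ \le\ \frac{s(9-s)}2\ \le\ 9.$$

So (W2) and (W3) hold for both ranges of $s$.

### 4.4 Some starting triple is heavy

Fix $h$ with $x_h+y_h+z_h>9$. By (2), $z_h>2$ and $x_h+y_h>20/3$. Then (1) and (2) give

$$y_t>2\ \text{ and }\ x_t<5\quad\text{for all }t,\qquad\qquad z_t>2\quad\text{for } t\le h. \tag{5}$$

**Claim.** *Let $z_1\le p<3$, and use $F_p$, with $W=4$. Then (W2) holds. Moreover:*

*(a) $B_t$ weighs at most 4 if it has three goods and $y_t\le p$, or four goods and $x_t\le p$.*

*(b) $B_t$ weighs less than 4 if its last good has value less than $3-p$ and one of the following holds:*

- *(b1) $t\le h$ and $x_t\ge p$;*
- *(b2) $x_t\ge4$ and $y_t\ge p$.*

*Proof.* Since $p\ge z_1>2$, goods of value at most $p$, $5$ and $7$ weigh at most $1$, $2$ and $3$, respectively. With (5), this proves (a).

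Consider a taken pair with values $a\ge b$. If $b\le p$, it weighs at most $3+1$. Otherwise $b>z_1>2$, so $a<5$ by (4), and the pair weighs at most $2+2$.

For (b), we use

$$F_p(u)\le j+\frac{u-c}{6-2p}\qquad\text{whenever } c\le\min(u,c_j).$$

Under (b1), take $(j,c)=(1,p),(1,2),(1,2)$ for the first three goods. Under (b2), take $(j,c)=(2,4),(1,p)$ for the first two. Take $(0,0)$ for all other goods. Either way, the bag weighs at most

$$3+\frac{v(B_t)-p-4}{6-2p}.$$

This is less than 4, because $v(B_t)<10-p$ by (3). ∎

The failing bag has at least five goods, so it never falls under (a). Thus (W3) holds as soon as every bag falls under (a) or (b). There are three cases.

**Case 1: no bag after $B_h$ has extras.** Let $B_\ell$ be the first bag with at least five goods, and put $p=x_\ell$. Then $\ell\le h$. By (3) and (5), the fourth good of $B_\ell$ has value less than $7-p-4=3-p$, and so does every later extra. In particular $z_1\le p<3$, so the Claim applies.

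- A bag without extras falls under (a), since $y_t\le x_\ell$.
- A bag with extras and $t<\ell$ has four goods and $x_t\le p$, so it falls under (a).
- A bag with extras and $t\ge\ell$ has $t\le h$ and $x_t\ge p$, so it falls under (b1).

In the other two cases, let $B_\ell$ be the first bag after $B_h$ that has extras. Its starting triple was refused, so

$$z_\ell<7-x_\ell-y_\ell. \tag{6}$$

If $B_t$ has extras, or if $t\ge\ell$, then the last good of $B_t$ has value at most $z_\ell$.

**Case 2: $x_\ell\ge4$.** Put $p=y_\ell$. Then $z_\ell<3-p$ by (6), so $z_1\le p<3$ and the Claim applies.

- A bag with $t<\ell$ and no extras has $y_t\le p$, so it falls under (a).
- A bag with $t<\ell$ and extras has $t\le h$ and $x_t\ge y_\ell=p$, so it falls under (b1).
- A bag with $t\ge\ell$ falls under (b2).

**Case 3: $x_\ell<4$.** Use $G_{1,4}$, with $W=3$. Lemma 4 applies because all values are below 7. By (4), a taken pair weighs at most $2+1$.

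Since $x_h\le x_\ell<4$, we have $y_h+z_h>5$. For $t\le h$, (1) then gives

$$x_t+y_t+z_t\ \ge\ y_h+2z_h\ >\ 7.$$

So none of these triples was refused, and no bag before $B_\ell$ has extras. Each bag before $B_\ell$ therefore consists of three goods of value less than 4, and weighs at most 3.

Now let $t\ge\ell$, which includes the failing bag. We have $x_\ell+y_\ell\ge x_h+y_h>20/3$, so $z_\ell<1/3$ by (6), and $v(B_t)<22/3$ by (3). The first two goods of $B_t$ weigh at most $1+x_t-x_\ell$ and $1+y_t-y_\ell$, and the others weigh at most their values. Hence $B_t$ weighs at most

$$2+v(B_t)-x_\ell-y_\ell\ <\ 2+\frac{22}3-\frac{20}3\ <\ 3.$$

In every case (W1)–(W3) hold, which is a contradiction. This proves Lemma 2, and with it Theorem 1. ∎
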